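# A Weyl law for the quantised differential of the Riemann map, and measurability in the Connes–Sullivan trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the Riemann map of a domain bounded by a quasi-Fuchsian limit set or a hyperbolic Julia set of dimension $p>1$, and let $F$ be the Hilbert transform on the circle. The Connes–Sullivan formula recovers Hausdorff measure from a singular trace of $|[F,Z]|^p$, up to a constant which may depend on the trace. We prove that the singular values of $[F,Z]$ satisfy a Weyl law with a power-saving remainder, and that the constant is positive and the same for every normalised trace. The result covers geometrically finite groups with cusps and all hyperbolic polynomials with connected Julia set of dimension greater than one.

## 1. Introduction

Let $F=2\Pi-1$, where $\Pi$ is the Riesz projection in $L^2(\mathbb T)$. The quantised differential of $b\in L^\infty(\mathbb T)$ is $\mathbf d b=[F,b]$. We write $s_n(X)$ for the singular values of a compact operator and $n(s;X)$ for the number of them exceeding $s$. The Schatten and weak Schatten classes are $S_q$ and $S_{q,\infty}$. A trace on $S_{1,\infty}$ is *normalised* if it equals $1$ on $\operatorname{diag}(1,\frac12,\frac13,\dots)$.

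Let $Z$ map the disc $\mathbb D$ conformally onto a domain $\Omega\subset\widehat{\mathbb C}$ with boundary $\Lambda\subset\mathbb C$. We identify $Z$ with its boundary values and put
$$T=\mathbf dZ,\qquad p=\dim_H\Lambda .$$
Euclidean $p$-dimensional Hausdorff measure on $\Lambda$ is denoted by $\mathcal H^p$.

### Previous results

Connes, in joint work with Sullivan, stated and sketched a formula recovering the natural measure on $\Lambda$ from $|T|^p$ [3, IV.3]. Connes, Sukochev and Zanin [5] completed the proof for finitely generated quasi-Fuchsian groups without parabolic elements. They showed that $T\in S_{p,\infty}$ and that, for each continuous trace $\varphi$,
$$\varphi\big(u(Z)|T|^p\big)=c(\varphi)\int_\Lambda u\,d\mathcal H^p,\qquad u\in C(\Lambda).$$
They proved $c(\varphi)>0$ for Dixmier traces defined by power-invariant limits. Connes, McDonald, Sukochev and Zanin [4] proved the analogous theorem for quadratic Julia sets with parameter in the main cardioid.

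These theorems leave two questions open.

1. Is $|T|^p$ measurable in Connes' sense, that is, is $c(\varphi)$ independent of the Dixmier trace?
2. Does $n^{1/p}s_n(T)$ converge?

To my knowledge, neither has been answered for these fractals. Measurability is not automatic: Gimperlein and Goffeng [7] constructed non-measurable operators from Hankel operators with Hölder symbols. Weyl laws are known for Sobolev symbols on $\mathbb R^d$, $d\ge2$ [6], and for Hankel operators whose symbols have finitely many logarithmic singularities [14].

### Results

We assume throughout that $\Omega$ is simply connected, that $p>1$, and that one of the following holds.

**(K)** $\Omega$ is bounded and is an invariant component of the ordinary set of a geometrically finite Kleinian group $G$. Thus $\Lambda$ is the limit set.

**(J)** $\Omega$ is a completely invariant Fatou component of a hyperbolic rational map $f$ of degree $m\ge2$. Thus $\Lambda$ is the Julia set.

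Case (K) contains the setting of [5] and allows parabolic elements, including accidental ones. Case (J) contains the setting of [4] and the basin of infinity of any hyperbolic polynomial with connected Julia set. The set $\Lambda$ need not be a Jordan curve. One may equally uniformise by the exterior of the disc, since the unitary $h(x)\mapsto\bar xh(\bar x)$ changes $F$ to $-F$.

**Theorem 1.** *There are $c>0$ and $\delta>0$ such that the following hold.*

**(a)** *For every Lipschitz function $a$ on $\Lambda$,*
$$n\big(s;a(Z)T\big)=c\,s^{-p}\int_\Lambda|a|^p\,d\mathcal H^p+O(s^{-p+\delta}),\qquad s\to0 .$$
*In particular,*
$$s_n(T)=\big(c\,\mathcal H^p(\Lambda)\big)^{1/p}\,n^{-1/p}\big(1+O(n^{-\delta/p})\big).$$

**(b)** *For every Lipschitz $u$ and every normalised trace $\varphi$ on $S_{1,\infty}$, continuous or not,*
$$\varphi\big(u(Z)|T|^p\big)=c\int_\Lambda u\,d\mathcal H^p .$$
*For continuous $\varphi$, in particular for every Dixmier trace, this holds for all $u\in C(\Lambda)$.*

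**(c)** *For every $\psi\in C^\infty(\mathbb C)$,*
$$\lim_{n\to\infty}n\,s_n\big([F,\psi(Z)]\big)^p=c\int_\Lambda\big(|\partial\psi|^p+|\bar\partial\psi|^p\big)\,d\mathcal H^p .$$

Both questions therefore have positive answers. The constant $c$ arises as a residue; we do not give a closed formula for it.

### Method

Pushnitski [13], building on [1, 14], computes singular value asymptotics for Bergman–Toeplitz operators by cutting the circle into pieces. The pieces are asymptotically orthogonal, so their contributions add, and rotational symmetry identifies these contributions.

We use this idea with two changes. Our pieces are the preimages under $Z$ of small squares, and we prove a quantitative orthogonality estimate for them. The symmetry is the dynamics on $\Lambda$. Since it rescales the pieces, it yields an equation for the zeta function of $T$. We solve this equation with transfer operators in case (J) and with the hyperbolic Laplacian in case (K), as Lalley [8] and Lax–Phillips [9] did for orbit counting.

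### Conventions

The norm $\|u\|_L$ on Lipschitz functions is the supremum norm plus the Lipschitz constant. We set $0^z=0$.

An estimate said to hold *for $\Re z>b$* holds in each strip $b+\eta\le\Re z<3$, with a constant that may depend on $\eta>0$. A Banach-space-valued function is *tame for $\Re z>b$* if it is holomorphic in $b<\Re z<3$ and is $O(|z|^N)$ in this sense, for some $N$.

We shall see that $T\in S_q$ for $q>p$, so we may define
$$\mu_z(u)=\operatorname{Tr}\big(u(Z)|T|^z\big),\qquad \Re z>p .$$
Theorem 1 will be deduced from the following.

**Theorem 2.** *There are $\delta_0>0$ and a constant $c$ such that $(z-p)\mu_z$ extends to a $\operatorname{Lip}(\Lambda)^*$-valued function which is tame for $\Re z>p-\delta_0$. Its value at $z=p$ is $pc\,\mathcal H^p$.*

## 2. Asymptotic orthogonality

Sections 2 and 3 use no dynamics. Let $\mathcal A$ be the algebra of $b\in L^\infty(\mathbb T)$ with $\mathbf db\in S_2$. With respect to normalised arc length, $\mathbf db$ has kernel $2(b(y)-b(x))/(1-x\bar y)$. Hence
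$$\|\mathbf db\|_2^2=4\iint\frac{|b(x)-b(y)|^2}{|x-y|^2}\,dx\,dy. \tag{2.1}$$
In particular, $\|\mathbf d(u\circ b)\|_2\le\|u\|_L\|\mathbf db\|_2$.

**Lemma 2.1.** *If $a,b\in\mathcal A$ and $b$ is real, then*
$$\int_{\mathbb R}\big\|[\mathbf da,1_{\{b>t\}}]\big\|_1\,dt\le C\|\mathbf da\|_2\|\mathbf db\|_2 .$$
*Consequently $\|[\mathbf da,b]\|_1\le C\|\mathbf da\|_2\|\mathbf db\|_2$ for all $a,b\in\mathcal A$.*

*Proof.* We use a Whitney decomposition of the kernel, in the manner of [15]. Up to a null set, $\mathbb T^2$ is the disjoint union of the products $I\times I'$ of distinct, non-adjacent dyadic arcs of equal length whose parents are adjacent. Each $I$ has at most three partners $I'$. They lie in the concentric arc $I^*$ of seven times the length, which we take to be $\mathbb T$ for large $I$.

Write $\|\cdot\|_{r,I}$ for the $L^r$ norm with respect to normalised measure on $I^*$. Let $b_I$ be the mean of $b$ on $I^*$, and put $\omega_I(b)=\|b-b_I\|_{6,I}$. The Sobolev–Poincaré inequality for $H^{1/3}\subset L^6$ gives
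$$\omega_I(b)^2\le C|I|^{-1/3}\iint_{I^*\times I^*}\frac{|b(x)-b(y)|^2}{|x-y|^{5/3}}\,dx\,dy .$$
The sum of $|I|^{-1/3}$ over those $I$ with $x,y\in I^*$ is at most $C|x-y|^{-1/3}$. So (2.1) gives
$$\sum_I\omega_I(b)^2\le C\|\mathbf db\|_2^2, \tag{2.2}$$
and likewise for $a$.

Let $e=1_{\{b>t\}}$. Let $e_0$ be the constant $1$ if $b_I>t$, and $0$ otherwise. The kernel of $[\mathbf da,e]$ is
$$2\,\frac{(a(x)-a(y))(e(x)-e(y))}{1-x\bar y}.$$
After rescaling $I\times I'$ to the unit square, the function $|I|/(1-x\bar y)$ is uniformly smooth on a fixed neighbourhood of that square. Cutting off and expanding in a Fourier series, we write it on $I\times I'$ as $\sum c_k\alpha_k(x)\alpha'_k(y)$, where $|\alpha_k|=|\alpha_k'|=1$ and $\sum|c_k|\le C$.

The numerator, written in terms of $a-a_I$ and $e-e_0$, is a sum of four rank-one kernels. By Hölder's inequality, the block on $I\times I'$ therefore has trace norm at most
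$$C\|a-a_I\|_{4,I}\,\|e-e_0\|_{4,I}.$$
Where $e\ne e_0$ we have $|b-b_I|\ge|t-b_I|$. Chebyshev's inequality gives
$$\|e-e_0\|_{4,I}\le\min\big\{1,(\omega_I(b)/|t-b_I|)^{3/2}\big\},$$
whose integral in $t$ is $6\omega_I(b)$. The integral in the lemma is thus at most $C\sum_I\omega_I(a)\omega_I(b)$. Now apply (2.2).

For the last assertion, write a real $b$ with $|b|\le R$ as $-R+\int_{-R}^R1_{\{b>t\}}\,dt$, and split a complex $b$ into real and imaginary parts. ∎

**Proposition 2.2.** *Let $W\in\mathcal A$ and $\varepsilon>0$. There is a grid of half-open squares $Q\subset\mathbb C$ of side $\varepsilon$ such that*
$$\Big\|\mathbf dW-\sum_Q1_Q(W)\,\mathbf dW\,1_Q(W)\Big\|_1\le C\varepsilon^{-1}\|\mathbf dW\|_2^2 .$$

*Proof.* Put $X=\mathbf dW$ and $E_k=1_{\{\Re W>t_0+k\varepsilon\}}$. By Lemma 2.1 and averaging over $t_0\in[0,\varepsilon]$, we can choose $t_0$ so that
$$\sum_k\|[X,E_k]\|_1\le C\varepsilon^{-1}\|X\|_2^2.$$
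Let $\chi_k=E_{k-1}-E_k$ and $\mathcal P_1X=\sum\chi_kX\chi_k$. Then
$$X-\mathcal P_1X=\sum_k\big(\chi_k[X,E_k]-[X,E_k]\chi_k\big),$$
so $X-\mathcal P_1X$ satisfies the required bound.

Define $\mathcal P_2$ in the same way from $\Im W$. Since $\mathcal P_1$ is a contraction on $S_1$, the identity
$$X-\mathcal P_1\mathcal P_2X=(X-\mathcal P_1X)+\mathcal P_1(X-\mathcal P_2X)$$
finishes the proof. ∎

**Lemma 2.3.** *If $W\in\mathcal A$ and $\psi$ is smooth near the essential range of $W$, then*
$$\mathbf d(\psi\circ W)-\partial\psi(W)\,\mathbf dW-\bar\partial\psi(W)\,\mathbf d\overline W\in S_1 .$$

*Proof.* For real $b\in\mathcal A$ and bounded $X$,
$$[X,e^{ib}]=i\int_0^1e^{itb}[X,b]e^{i(1-t)b}\,dt.$$
Use this first with $X=F$, and then with $X=\mathbf db$ to move the exponentials to the left. By Lemma 2.1,
$$\|\mathbf d(e^{ib})-ie^{ib}\mathbf db\|_1\le\|[\mathbf db,b]\|_1\le C\|\mathbf db\|_2^2 .$$
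We may assume $\psi\in C_c^\infty(\mathbb C)$. Take $b=\ell(W)$, where $\ell$ is a real linear form, and integrate against the Fourier transform of $\psi$. ∎

## 3. Localisation of complex powers

**Lemma 3.1.** *Let $1\le q<3$, and let $X,Y$ be compact with $X-Y\in S_q$. Assume $\|X\|,\|Y\|\le R$ if $q=1$, and $\|X\|_q,\|Y\|_q\le R$ if $q>1$. Then $|X|^z-|Y|^z$ is holomorphic in $S_1$ for $\Re z>q$, and*
$$\big\||X|^z-|Y|^z\big\|_1\le C_{q,R}\,|z|^2\|X-Y\|_q .$$

*Proof.* Passing to $\begin{pmatrix}0&X^*\\X&0\end{pmatrix}$ and its analogue for $Y$, we may assume that both operators are self-adjoint.

Choose an even smooth $\chi$ supported in $\frac12\le|\lambda|\le2$, with $\sum_k\chi(2^k\lambda)=1$ for $\lambda\neq0$. Put $g_z(\lambda)=|\lambda|^z\chi(\lambda)$. Then
$$|X|^z-|Y|^z=\sum_{k\ge-k_0(R)}2^{-kz}G_k,\qquad G_k=g_z(2^kX)-g_z(2^kY).$$
We have $\|e^{itX}-e^{itY}\|_q\le|t|\|X-Y\|_q$ and $\int|t\,\widehat{g_z}(t)|\,dt\le C\|g_z\|_{H^2}\le C|z|^2$. Hence
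$$\|G_k\|_q\le C|z|^22^k\|X-Y\|_q.$$
If $q>1$, then $G_k$ has rank $O(2^{kq})$. In both cases, Hölder's inequality gives $\|G_k\|_1\le C|z|^22^{kq}\|X-Y\|_q$. Sum over $k$. ∎

**Lemma 3.2.** *Let $1\le b_0<b_1<3$ and $\alpha,\gamma>0$. Suppose that $\Phi_j$, $j\geq1$, are Banach-space-valued functions, holomorphic for $\Re z>b_0$, and that*
$$\|\Phi_j\|\le C|z|^N2^{\gamma j}\quad(\Re z>b_0),\qquad \|\Phi_j-\Phi\|\le C|z|^N2^{-\alpha j}\quad(\Re z>b_1).$$
*Then, for $\Re z>(\alpha b_0+\gamma b_1)/(\alpha+\gamma)$, the $\Phi_j$ converge to a holomorphic extension of $\Phi$ bounded by $C'|z|^N$. The constants $C'$ depend only on the data in the hypotheses.*

*Proof.* Apply the three-lines theorem to $z^{-N}(\Phi_{j+1}-\Phi_j)$ between $\Re z=b_0+\eta$ and $\Re z=b_1+\eta$. On the line $\Re z=\theta b_0+(1-\theta)b_1+\eta$, the bound is $C2^{j(\theta\gamma-(1-\theta)\alpha)}$. This is summable when $\theta<\alpha/(\alpha+\gamma)$. ∎

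Put $p_*=(1+p)/2$, so that $1<p_*<p$. A comparison of powers of products is also central to [5, 19], where it is obtained by operator integration. Here it follows from Proposition 2.2.

**Theorem 3.3.** *Let $1<p<2$. Suppose that $W$ takes values in a compact set $\Sigma\subset\mathbb C$ and that $X=\mathbf dW\in S_q$ for all $q>p$. Let $a\in\operatorname{Lip}(\Sigma)$ and $K\in S_1$. Then*
$$D(z)=|a(W)X+K|^z-|a(W)|^z|X|^z$$
*extends holomorphically in $S_1$ to $\Re z>p_*$, and there*
$$\|D(z)\|_1\le C|z|^2\big(\|a\|_L+\|K\|_1\big)^{\Re z}.$$
*The constants depend on $W$ only through upper bounds for the norms $\|X\|_q$, $q>p$.*

*Proof.* By homogeneity, assume $\|a\|_L+\|K\|_1=1$. Take the grid of Proposition 2.2 with $\varepsilon=2^{-j}$, and let $X_j$ be the block-diagonal part of $X$. On each nonempty $Q\cap\Sigma$, replace $a$ by one of its values there. Denote the resulting function of $W$ by $a_j$.

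Since $a_j$ is constant on each block, we have exactly
$$|a_jX_j|^z=|a_j|^z|X_j|^z .$$
Therefore
$$\begin{aligned}D_j(z)&:=|a_jX+K|^z-|a_j|^z|X|^z\\&=\big(|a_jX+K|^z-|a_jX_j|^z\big)+|a_j|^z\big(|X_j|^z-|X|^z\big).\end{aligned}$$
As $\|X-X_j\|_1\le C2^j$, Lemma 3.1 with $q=1$ shows that $D_j$ is holomorphic and $\|D_j\|_1\le C|z|^22^j$ for $\Re z>1$.

On the other hand,
$$|a_j-a(W)|\le C2^{-j},\qquad \big||a_j|^z-|a(W)|^z\big|\le C|z|2^{-j}.$$
Lemma 3.1 with $q$ slightly larger than $p$ gives $\|D_j-D\|_1\le C|z|^22^{-j}$ for $\Re z>p$. Apply Lemma 3.2 with $\alpha=\gamma=1$. ∎

For a positive Lipschitz function $b$, we have
$$b(W)Xb(W)=b(W)^2X+b(W)[X,b(W)].$$
By Lemma 2.1, the last term has trace norm at most $C\|b\|_L^2\|X\|_2^2$. So Theorem 3.3 gives a holomorphic extension with
$$\big\||b(W)Xb(W)|^z-b(W)^{2z}|X|^z\big\|_1\le C|z|^2\|b\|_L^{2\Re z},\qquad\Re z>p_*. \tag{3.1}$$

## 4. Symmetry and summability

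### 4.1. Two exact symmetries

Let $g$ be a Möbius map of determinant one, with denominator $j_g$ and with pole outside $\Lambda$. Direct multiplication gives
$$\mathbf d(g\circ Z)=j_g(Z)^{-1}\,T\,j_g(Z)^{-1},\qquad g'=j_g^{-2}. \tag{4.1}$$

Next, let $B$ be a Blaschke product of degree $m\ge 1$. Let $e_1,\dots,e_m$ be an orthonormal basis of $H^2\ominus BH^2$, where $H^2$ now denotes the Hardy space. The functions $B^ne_i$, $n\in\mathbb Z$, form an orthonormal basis of $L^2$, and those with $n\ge0$ span $H^2$.

Hence the maps $V_ih=e_i\,(h\circ B)$ together define a unitary $(L^2)^m\to L^2$, with
$$FV_i=V_iF,\qquad (b\circ B)V_i=V_ib. \tag{4.2}$$
On $\mathbb T$, the reproducing kernel of $H^2\ominus BH^2$ gives $\sum|e_i|^2=|B'|$. By a change of variables, $\sum V_i^*vV_i$ is therefore multiplication by
$$(B_*v)(x)=\sum_{B(y)=x}v(y).$$
Whenever $|T|^z$ is trace class, it follows that
$$\operatorname{Tr}\big(v\,|\mathbf d(Z\circ B)|^z\big)=\operatorname{Tr}\big((B_*v)\,|T|^z\big). \tag{4.3}$$

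### 4.2. Facts quoted from dynamics

In both cases $p<2$, the box dimension of $\Lambda$ is $p$, and $0<\mathcal H^p(\Lambda)<\infty$. See [12] for (J) and [17, 20] for (K). In case (K), the last statement uses $p>1$ and the absence of rank-two cusps. There are no such cusps because $G$ is isomorphic to the Fuchsian group $Z^{-1}GZ$, which contains no $\mathbb Z^2$.

**Case (J).** On $\operatorname{Lip}(\Lambda)$ define the entire family
$$\mathcal L_zu(\zeta)=\sum_{f(\xi)=\zeta}|f'(\xi)|^{-z}u(\xi).$$

**(J1)** For real $q$, the spectral radius $\lambda(q)$ of $\mathcal L_q$ is a simple isolated eigenvalue with a positive eigenfunction. One has $\lambda'<0$ and $\lambda(p)=1$, and the eigenmeasure for $q=p$ is $\mathcal H^p$. The spectral radius of $\mathcal L_z$ is at most $\lambda(\Re z)$, and its essential spectral radius is less than $\lambda(\Re z)$. See [12, 16].

**(J2)** There are $\varepsilon_0>0$ and $\vartheta<1$ such that
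$$\|\mathcal L_z^nu\|_\infty\le C|z|^2\vartheta^n\|u\|_L\qquad(\Re z>p-\varepsilon_0,\ |\Im z|>1).$$
Oh and Winter [10, Theorem 2.5] prove this in $C^1$ norms on neighbourhoods of Markov pieces, for hyperbolic maps not conjugate to a monomial. Monomials are excluded by $p>1$. The form above follows by extending and mollifying $u$.

**Case (K).** By Selberg's lemma we may assume that $G$ is torsion-free. Let $\rho$ be the distance in $\mathbb H^3=\mathbb C\times(0,\infty)$, let $o=(0,1)$, and put $M=\mathbb H^3/G$. Let $\mathcal C$ be the hyperbolic convex hull of $\Lambda$. For $w=(\xi,y)$ put
$$P_w(\zeta)=\frac y{|\zeta-\xi|^2+y^2},\qquad L_z=-\Delta-z(2-z).$$
Then, for every Möbius map $g$,
$$P_{gw}(g\zeta)|g'(\zeta)|=P_w(\zeta),\qquad P_w\le e^{\rho(w,w')}P_{w'},\qquad L_z\big(w\mapsto P_w(\zeta)^z\big)=0. \tag{4.4}$$

**(K1)** The unit neighbourhood of $\mathcal C/G$ has finite volume. The set $\mathcal C/G$ is the union of a compact set and finitely many cusp ends. For each cusp we can conjugate $G$ so that the stabiliser is generated by $\zeta\mapsto\zeta+1$. The finite limit points then lie in a strip $|\Im\zeta|\le b$. See [2].

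**(K2)** The series $\sum_{g\in G}e^{-q\rho(o,go)}$ diverges for $q<p$. Since $p>1$, the bottom of the spectrum of $-\Delta$ on $L^2(M)$ is the simple isolated eigenvalue $p(2-p)$. Its eigenfunction is
$$\phi_0(w)=\int_\Lambda P_w^p\,d\mathcal H^p.$$
See [9, 20, 21].

### 4.3. The exponent of summability

Suppose that $W$ maps $\mathbb D$ conformally onto $\Omega'\subset\mathbb C$, and that $g$ is a Möbius map bounded on $\Omega'$. For $1<q\le2$, Peller's theorem [11, Chapter 6] and Koebe's theorem give
$$\|\mathbf d(g\circ W)\|_q^q\asymp\int_{\mathbb D}|(g\circ W)'(x)|^q(1-|x|)^{q-2}dA\asymp\int_{\Omega'}|g'|^q\operatorname{dist}(\zeta,\partial\Omega')^{q-2}dA. \tag{4.5}$$
The constants depend only on $q$.

**Lemma 4.1.** *$T\in S_q$ for $q>p$, and $T\notin S_q$ for $q<p$.*

*Proof.* In case (J), $\Omega$ contains only $m-1$ of the $2m-2$ critical points. By hyperbolicity there is another Fatou component. Using (4.1) and conjugating, we may therefore assume in both cases that $\Omega$ is bounded.

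By (4.5), for $1<q\le2$ we have $T\in S_q$ if and only if
$$I_q=\int_\Omega\operatorname{dist}(\zeta,\Lambda)^{q-2}dA<\infty.$$
This holds for $q>p$ because $\Lambda$ has box dimension $p$. Now let $1<q<p$.

In case (K), take a disc $D\Subset\Omega$ whose $G$-translates are disjoint. On $D$, Koebe's theorem and (4.4) give
$$\operatorname{dist}(g\zeta,\Lambda)\asymp|g'(\zeta)|\ge C^{-1}e^{-\rho(o,go)}.$$
Integrating over the translates gives $I_q=\infty$ by (K2).

In case (J), take a small disc centred at $\zeta_0\in\Lambda$ on which all inverse branches of all iterates of $f$ exist and have bounded distortion. Inside it choose a disc $D\Subset\Omega$ whose closure avoids the attracting fixed point. The images of $D$ under these branches lie in $\Omega$. They have bounded overlap, because $f^n(D)\cap D=\varnothing$ for large $n$. Hence, by (J1),
$$I_q\ge C^{-1}\sum_n\mathcal L_q^n1(\zeta_0)=\infty. \qquad ∎$$

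## 5. Proof of Theorem 2 for rational maps

The map $B=Z^{-1}\circ f\circ Z$ is a Blaschke product of degree $m$. A connected hyperbolic Julia set is locally connected, so $Z$ is continuous up to $\mathbb T$.

By complete invariance, $Z$ carries the fibre $B^{-1}(x)$ onto $f^{-1}(Z(x))$, with multiplicities, for $x\in\mathbb D$. By continuity the same holds for $x\in\mathbb T$. Taking $v=(|f'|^{-z}u)(Z)$ in (4.3), we obtain
$$\mu_z(\mathcal L_zu)=\operatorname{Tr}\big((|f'|^{-z}u)(Z)\,|\mathbf d(f\circ Z)|^z\big),\qquad\Re z>p.$$

By Lemma 2.3, $\mathbf d(f\circ Z)-f'(Z)T\in S_1$. Theorem 3.3 therefore gives
$$|\mathbf d(f\circ Z)|^z=|f'(Z)|^z|T|^z+D(z),$$
with $D$ tame in $S_1$ for $\Re z>p_*$. Thus
$$\mu_z\big((1-\mathcal L_z)u\big)=E_z(u),\qquad E_z(u):=-\operatorname{Tr}\big((|f'|^{-z}u)(Z)\,D(z)\big),$$
and $E_z$ is tame in $C(\Lambda)^*$ for $\Re z>p_*$. By (J1),
$$\mu_z=E_z\circ(1-\mathcal L_z)^{-1},\qquad\Re z>p. \tag{5.1}$$

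We claim that $1-\mathcal L_{p+it}$ is invertible for real $t\ne0$. Let $h>0$ satisfy $\mathcal L_ph=h$. If the claim fails, (J1) gives a nonzero Lipschitz $\theta$ with $\mathcal L_{p+it}(h\theta)=h\theta$. Then $\mathcal L_p(h|\theta|)\ge h|\theta|$. Integration against $\mathcal H^p$ shows that equality holds, so $|\theta|$ is constant. Equality in the triangle inequality now gives
$$\theta\circ f=|f'|^{-it}\theta.$$
Hence $\mathcal L_{p+ikt}$ fixes $h\theta^k$ for every $k\ge1$. For large $k$ this contradicts (J2), which proves the claim.

By compactness and analytic perturbation theory, there is $\delta_0>0$ such that $(1-\mathcal L_z)^{-1}$ is holomorphic for $\Re z>p-\delta_0$, $|\Im z|\le2$, apart from a simple pole at $p$. The residue is a multiple of $u\mapsto h\int u\,d\mathcal H^p$.

Take $\delta_0<\min(\varepsilon_0,p-p_*)$. For $|\Im z|>1$, the Neumann series and (J2) continue $(1-\mathcal L_z)^{-1}$ as an operator $\operatorname{Lip}(\Lambda)\to C(\Lambda)$ of norm $O(|z|^2)$. Theorem 2 now follows from (5.1). ∎

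## 6. Proof of Theorem 2 for Kleinian groups

For $w\in\mathbb H^3$ and $W\in\mathcal A$ put
$$T_w[W]=P_w(W)^{1/2}\,\mathbf dW\,P_w(W)^{1/2},$$
and define
$$v_z(w)=\operatorname{Tr}|T_w[Z]|^z,\qquad\Re z>p .$$
This function is continuous in $w$ by Lemma 3.1.

Let $g$ be a Möbius map with pole outside $\Lambda$. By (4.1) and (4.4), $T_{gw}[g\circ Z]$ and $T_w[Z]$ differ by unitary factors on the two sides. Thus
$$v_z(w)=\operatorname{Tr}|T_{gw}[g\circ Z]|^z. \tag{6.1}$$
For $g\in G$ we have $g\circ Z=Z\circ B$ with $B$ an automorphism of $\mathbb D$. Then (4.2) and (6.1) give $v_z(gw)=v_z(w)$. So $v_z$ is a function on $M$.

We will show that $L_zv_z$ continues past the line $\Re z=p$. This requires estimates which are uniform in the cusps.

### 6.1. Uniform coordinates

**Lemma 6.1.** *For each $w_*\in\mathcal C$ there is a Möbius map $g$ such that*
$$g\Omega\subset\mathbb D,\qquad\rho(gw_*,o)\le C,\qquad\|\mathbf d(g\circ Z)\|_q\le C_q\quad(q>p).$$
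*The constants do not depend on $w_*$.*

*Proof.* If $g$ works for $w_*$ and $h\in G$, then $gh^{-1}$ works for $hw_*$, by (4.2). Moving $w_*$ a bounded distance only changes $C$. So a single similarity handles the compact part of $\mathcal C/G$.

For a cusp, use the coordinates of (K1) with $b\ge1$, and write $\Omega',\Lambda'$ for the images of $\Omega,\Lambda$. The convex hull lies over the strip $|\Im\zeta|\le b$. It therefore suffices to treat $w_*=(0,y)$ with $y\ge2b$.

Each of the half-planes $\pm\Im\zeta>b$ is contained in $\Omega'$ or disjoint from it. They cannot both lie in $\Omega'$. Otherwise, a path joining them in $\Omega'$ and a distant integer translate of that path could be closed up to a loop winding around a point of $\Lambda'$. This would contradict simple connectivity. We may thus assume $\Omega'\subset\{\Im\zeta\ge-b\}$.

In these coordinates take $g(\zeta)=y/(\zeta+2iy)$. Then $gw_*$ is independent of $y$, and on $\Omega'$,
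$$|g|<1,\qquad|g'(\zeta)|\le Cy(|\zeta|+y)^{-2}.$$
We estimate the last integral in (4.5) for $p<q\le2$.

The function $\operatorname{dist}(\cdot,\Lambda')^{q-2}$ is periodic, and it is locally integrable because the box dimension is $p$. The strip $|\Im\zeta|\le2b$ therefore contributes at most
$$C\sum_{n\in\mathbb Z}y^q(|n|+y)^{-2q}\le Cy^{1-q}\le C.$$
The rest of $\Omega'$ contributes at most
$$C\int_{\Im\zeta>0}y^q(|\zeta|+y)^{-2q}(\Im\zeta)^{q-2}dA .$$
This is finite because $q>1$, and it is independent of $y$ by scaling. The case $q>2$ follows from $q=2$. ∎

Put $\beta(w)=e^{-\rho(w,\mathcal C)}$. Given $w_0\in\mathbb H^3$, let $w_*$ be its nearest point in $\mathcal C$, and let $g$ be as in Lemma 6.1. We claim that
$$\|P_{gw}^{1/2}\|_{\operatorname{Lip}(g\Lambda)}^2\le C\beta(w_0)\qquad\text{if }\rho(w,w_0)\le1. \tag{6.2}$$

To see this, pass to the ball model by an isometry $\iota$ with $\iota gw_*=0$. Put $x=\iota gw$ and $x_0=\iota gw_0$. Then
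$$P_{gw}(\zeta)=P_{gw_*}(\zeta)\,\frac{1-|x|^2}{|\iota\zeta-x|^2},\qquad1-|x|^2\asymp\beta(w_0).$$
Since $\rho(gw_*,o)\le C$, both $\iota$ and $P_{gw_*}^{1/2}$ have bounded Lipschitz norms on $\overline{\mathbb D}$. For $\zeta\in g\Lambda$, the nearest-point property gives $\langle\iota\zeta,x_0\rangle\le0$, so $|\iota\zeta-x_0|\ge1$. By the inequality in (4.4), $|\iota\zeta-x|\asymp|\iota\zeta-x_0|$. This proves (6.2).

Put $W=g\circ Z$. Combining (6.1), (6.2) and (3.1), we obtain on the unit ball about $w_0$ a decomposition
$$v_z(w)=\operatorname{Tr}\big(P_{gw}(W)^z|\mathbf dW|^z\big)+e_z(w). \tag{6.3}$$
The first term is annihilated by $L_z$, by (4.4). The second extends holomorphically, with
$$|e_z(w)|\le C|z|^2\beta(w_0)^{\Re z},\qquad\Re z>p_*. \tag{6.4}$$
Also, by (6.1), (6.2) and Lemma 6.1,
$$|v_z|\le C\beta^{\Re z},\qquad \Re z>p.\tag{6.5}$$
All constants are independent of $w_0$. Here and below, the analytic continuations depend continuously on the points of $\mathbb H^3$, by Vitali's theorem.

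### 6.2. Continuation of $v_z$

If $H(gw,gw')=H(w,w')$ for all $g\in G$, and $H$ is nonnegative or integrable modulo $G$, then unfolding gives
$$\int_M\int_{\mathbb H^3}H(w,w')\,dw'\,dw=\int_M\int_{\mathbb H^3}H(w,w')\,dw\,dw'. \tag{6.6}$$

Let $N_r$ be the $r$-neighbourhood of $\mathcal C$. Apply (6.6) to the indicator of
$$\{w\in N_r,\ w'\in N_1,\ \rho(w,w')\le r+1\}.$$
For each $w\in N_r$, the admissible $w'$ include a unit ball. For each $w'$, the admissible $w$ lie in a ball of radius $r+1$. By (K1), it follows that $\operatorname{vol}(N_r/G)\le Ce^{2r}$. Hence
$$\beta^\sigma\in L^2(M)\qquad\text{for }\sigma>1. \tag{6.7}$$
In particular, $v_z\in L^2(M)$ for $\Re z>p$, by (6.5).

Choose a smooth kernel $k(w,w_0)$ which depends only on $\rho(w,w_0)$, is supported in $\rho<1$, and has integral one in each variable. For $\phi\in C_c^\infty(M)$ and $\Re z>p$, identity (6.6) gives
$$\ell_z(\phi):=\int_Mv_zL_z\phi=\int_M\Big(\int_{\mathbb H^3}v_z\,L_z\big(k(\cdot,w_0)\phi\big)\,dw\Big)dw_0 .$$
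By (6.3) and integration by parts, we may replace $v_z$ by $e_z$ in the inner integral. That integral thus continues to $\Re z>p_*$. By uniqueness of continuation, it remains $G$-invariant in $w_0$ and independent of the choice of $g$.

By (6.4), (6.6) and (6.7), for $\Re z>p_*$,
$$|\ell_z(\phi)|\le C|z|^4\int_M\beta^{\Re z}\big(|\phi|+|\nabla\phi|+|\Delta\phi|\big)\le C|z|^4\big(\|\phi\|_{L^2}+\|\Delta\phi\|_{L^2}\big).$$
Since $M$ is complete, $C_c^\infty(M)$ is dense in the domain $\mathcal D$ of $\Delta$ in the graph norm. So $\ell_z$ is tame in $\mathcal D^*$ for $\Re z>p_*$, and
$$\int_Mv_z\,\phi=\ell_z(L_z^{-1}\phi),\qquad\phi\in L^2(M),\quad\Re z>p. \tag{6.8}$$

We have $|\Im(z(2-z))|=2(\Re z-1)|\Im z|$. By (K2) and the spectral theorem, there is $p_1\in(p_*,p)$ such that $(z-p)L_z^{-1}:L^2(M)\to\mathcal D$ is tame for $\Re z>p_1$. Its value at $p$ is $(2p-2)^{-1}$ times the orthogonal projection onto $\phi_0$.

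By (6.8), $(z-p)v_z$ is therefore tame in $L^2(M)$ for $\Re z>p_1$, and its value at $p$ is a multiple of $\phi_0$. Write this value as $pc\,\phi_0$.

### 6.3. Recovering $\mu_z$

For $w=(\xi,y)$ with $y\le1$, we have $\|P_w^{1/2}\|_L\le Cy^{-3/2}$. By (3.1), the difference $v_z(w)-\mu_z(P_w^z)$ continues holomorphically, with
$$|v_z(w)-\mu_z(P_w^z)|\le C|z|^2y^{-9},\qquad\Re z>p_*. \tag{6.9}$$

Let $\|u\|_L\le1$. Extend $u$ to a function on $\mathbb C$ of bounded Lipschitz norm, supported in a fixed disc $D_0$. The kernel
$$\kappa_{y,z}(\zeta)=\frac{z-1}\pi\,\frac{y^{2z-2}}{(|\zeta|^2+y^2)^z}$$
has integral one. For $j\ge1$ put
$$\begin{aligned}\Phi_j(z)&=(z-p)\,2^j\int_{2^{-j}}^{2^{1-j}}\mu_z(u*\kappa_{y,z})\,dy\\
&=\frac{z-1}\pi\,2^j\int_{2^{-j}}^{2^{1-j}}\!\!\int_{D_0}u(\xi)\,y^{z-2}\,(z-p)\,\mu_z\big(P_{(\xi,y)}^z\big)\,dA(\xi)\,dy .\end{aligned}$$

The region of integration lies in a hyperbolic ball about $o$ of radius $r=j\log2+C$. The projection of this ball to $M$ has multiplicity at most
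$$\#\{g\in G:\rho(o,go)\le2r\}\le Ce^{4r}.$$
By Section 6.2, (6.9) and the Cauchy–Schwarz inequality, $\Phi_j$ continues holomorphically and, for some fixed $N$ and $\gamma$,
$$|\Phi_j(z)|\le C|z|^N2^{\gamma j},\qquad\Re z>p_1.$$

The function $u$ is Hölder continuous of order $p-1$, and $\int|\zeta|^{p-1}(1+|\zeta|^2)^{-p}dA<\infty$. Therefore
$$\|u*\kappa_{y,z}-u\|_\infty\le C|z|y^{p-1}\qquad(p\le\Re z<3),$$
and so
$$|\Phi_j(z)-(z-p)\mu_z(u)|\le C|z|^22^{-j(p-1)},\qquad\Re z>p.$$

By Lemma 3.2, $(z-p)\mu_z(u)$ is tame for $\Re z>p-\delta_0$, uniformly in $u$, for some $\delta_0>0$. Its value at $p$ is $\lim_j\Phi_j(p)$. The difference in (6.9) has no pole, so the formula for $\phi_0$ gives
$$\Phi_j(p)=pc\,2^j\int_{2^{-j}}^{2^{1-j}}\!\!\int_\Lambda u*\kappa_{y,p}\,d\mathcal H^p\,dy\longrightarrow pc\int_\Lambda u\,d\mathcal H^p .$$
This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

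We may assume $\delta_0<p-p_*$.

**Part (a).** Let $A=a(Z)T$. For $\Re z>1$, the function $|a|^z$ is holomorphic in $\operatorname{Lip}(\Lambda)$, with norm $O(|z|)$. By Theorem 3.3, $\operatorname{Tr}|A|^z-\mu_z(|a|^z)$ is tame for $\Re z>p_*$. By Theorem 2, $(z-p)\operatorname{Tr}|A|^z$ is then tame for $\Re z>p-\delta_0$, with an exponent $N$ independent of $a$. Its value at $p$ is
$$r=pc\int|a|^p\,d\mathcal H^p.$$

We now use a standard Tauberian argument. For small $h>0$, choose smooth functions $g_-\le1_{(1,\infty)}\le g_+$ with values in $[0,1]$. Let them equal this indicator outside $[1-h,1+h]$ and have $k$-th derivatives $O(h^{-k})$. Their Mellin transforms
$$\tilde g_\pm(z)=\int_0^\infty g_\pm(\lambda)\lambda^{-z-1}d\lambda$$
satisfy $\tilde g_\pm(p)=1/p+O(h)$. Integration by parts gives $\tilde g_\pm(z)=O(h^{-N-1}|z|^{-N-2})$ for $1\le\Re z\le2$. By Mellin inversion and a shift of the contour to $\Re z=p-\delta_0/2$,
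$$\begin{aligned}\sum_ng_\pm\big(s_n(A)/s\big)&=\frac1{2\pi i}\int_{\Re z=2}\tilde g_\pm(z)\,s^{-z}\operatorname{Tr}|A|^z\,dz\\&=\frac rp\,s^{-p}+O\big(hs^{-p}+h^{-N-1}s^{-p+\delta_0/2}\big).\end{aligned}$$
Taking $h=s^\delta$ with $\delta=\delta_0/(2N+4)$ proves the counting formula.

The case $a=1$ shows that $c\ge0$. If $c=0$, then $n(s;T)=O(s^{-p+\delta})$, so $T\in S_q$ for some $q<p$. This contradicts Lemma 4.1. Hence $c>0$, and inverting the counting formula gives the asymptotics of $s_n(T)$.

**Part (b).** We use the following theorem of Sukochev and Zanin [19, Theorem 1.2.7], which strengthens a result of [18]. Let $0\le V\in S_{1,\infty}$ and let $A$ be bounded. Suppose that $\operatorname{Tr}(AV^{1+t})$ continues holomorphically to $\Re t>-\varepsilon$, apart from a simple pole at $0$. Then $\varphi(AV)$ equals the residue for every normalised trace $\varphi$.

Take $A=u(Z)$ and $V=|T|^p$, which lies in $S_{1,\infty}$ by (a). By Theorem 2, the function $\mu_{p(1+t)}(u)$ has the required continuation, with residue $c\int u\,d\mathcal H^p$. If this residue vanishes, apply the result to $u+1$ and to $1$ and subtract. For continuous $\varphi$, the formula extends to $C(\Lambda)$ by uniform approximation.

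**Part (c).** We use the asymptotic orthogonality theorem [1], in the form [13, Theorem 2.2]. If $A_1^*A_2$ and $A_1A_2^*$ have singular values $o(n^{-2/p})$, then
$$\lim_{s\to0}s^pn(s;A_1+A_2)=\lim_{s\to0}s^p\big(n(s;A_1)+n(s;A_2)\big)$$
whenever the right side exists. By Ky Fan's lemma, such limits are unchanged by trace class perturbations, since $p>1$.

Put $a=\partial\psi(Z)$ and $b=\bar\partial\psi(Z)$. By Lemma 2.3, modulo $S_1$ we have
$$[F,\psi(Z)]=A_1+A_2,\qquad A_1=aT,\quad A_2=-bT^*.$$
Now $T=2\Pi Z(1-\Pi)-2(1-\Pi)Z\Pi$. The second term has rank at most one, because $Z$ has at most one simple pole in $\mathbb D$. So $T^2$ has finite rank, and hence so does $A_1A_2^*=-aT^2\bar b$.

Moreover,
$$A_2^*A_1=-[T,\bar ba]\,T-\bar ba\,T^2 .$$
By Lemma 2.1 and part (a), the singular values of this operator are $O(n^{-1-1/p})=o(n^{-2/p})$. The orthogonality theorem therefore applies.

Finally, $A_2^*+\bar bT\in S_1$ by Lemma 2.1. By (a), the two contributions are $c\int|\partial\psi|^pd\mathcal H^p$ and $c\int|\bar\partial\psi|^pd\mathcal H^p$. This proves (c). ∎
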